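# A short proof that Round-Robin equilibria are 0.618-EF1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amanatidis et al. (2021) claimed that every pure Nash equilibrium of Round-Robin is envy-free up to one good (EF1). The claim was disproved in 2026. The corrected theorem says that every equilibrium of every recursively balanced picking sequence is 1/2-EF1 and proportional up to one good. We derive the corrected theorem, in full generality, from one counting lemma. The same lemma improves the factor 1/2 to $(\sqrt5-1)/2\approx0.618$. We also lower the upper bound on the factor from $2/3$ to $9/14\approx0.643$, and we recover exact EF1 for a modified mechanism.

## 1. Setting and results

There are $n$ agents and a set $M$ of $m$ goods. Agent $i$ has a nonnegative additive valuation $v_i$. Each agent reports a strict ranking of $M$; numerical bids with fixed tie-breaking are equivalent. The agents take turns in a fixed *picking sequence*, and at her turn an agent receives the available good she ranked highest.

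The sequence is *recursively balanced* if it splits into rounds in which every agent has exactly one turn, except that the last round may be incomplete. *Round-Robin* uses the order $1,\dots,n$ in every round. An *equilibrium* is a profile of reports in which every agent plays a best response with respect to her true valuation.

An allocation $(A_1,\dots,A_n)$ is *$\alpha$-EF1* if, for all $i,j$ with $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge\alpha\, v_i(A_j\setminus\{g\})$. EF1 means 1-EF1. The allocation is *PROP1* if every agent $i$ reaches $v_i(M)/n$ after adding at most one good to her bundle.

### Previous results

The main theorem of Amanatidis, Birmpas, Fusco, Lazos, Leonardi and Reiffenhäuser [1] states that every equilibrium of Round-Robin is EF1. **This statement is false, so it cannot be proved as stated.** Amanatidis, Aziz, Birmpas, Fusco, Leonardi and Reiffenhäuser [2] gave a counterexample with three agents and eight goods, and the current version of [1] acknowledges the error.

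The best previous results are as follows.

- Equilibria exist (Aziz, Goldberg and Walsh [4]; see [1, 2] for tied values).
- Every equilibrium of every recursively balanced sequence is 1/2-EF1 and PROP1 [2, Theorem 1]. We call this the *corrected theorem*. For Round-Robin, the factor 1/2 was first proved in [3], for the larger class of subadditive cancelable valuations.
- With two agents, every equilibrium is EF1 [1, 2].
- No factor above $2/3$ holds for all equilibria of Round-Robin [2, Theorem 2]. Determining the best factor is the central open question of [2].

### What is new

Let $\varphi=(1+\sqrt5)/2$, so that $\varphi^2=1+\varphi=2+1/\varphi$.

**Theorem 1.** *Fix a recursively balanced sequence and any profile of reports, with outcome $(A_1,\dots,A_n)$. Fix an agent $i$ and write $v=v_i$. Let $u$ be the largest value she can obtain against the other reports. Let $h$ be her largest value for a good outside $A_i$, or $0$ if there is none. For $j\ne i$, let $A_j^-$ be $A_j$ without its first pick, if any. Then:*

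- **(a)** $v(A_j^-)\le 2u$;
- **(b)** $v(A_i)+v(A_j^-)\le\varphi^2u$;
- **(c)** $v(M)\le nu+(n-1)h$.

*In particular, every equilibrium is $(1/\varphi)$-EF1 and PROP1, and it is EF1 when $n=2$.*

The last sentence follows by putting $u=v(A_i)$ in (b) and (c). If every agent only satisfies $v(A_i)\ge\beta u$, where $0<\beta\le1$, then (a) and (b) give the EF1 factor $\max\{\beta/2,\ \beta/(\varphi^2-\beta)\}$.

Parts (a) and (c) recover the corrected theorem, including its quantitative and approximate-equilibrium forms in [2]. Part (b) is new, and its proof does not use (a).

**Theorem 2.** *For every $\alpha>9/14$, some equilibrium of Round-Robin is not $\alpha$-EF1.*

The range for the best factor thus shrinks from $[1/2,\,2/3]$ to $[1/\varphi,\,9/14]$. We do not determine its exact value.

The false theorem was meant to answer the motivating question of [1]: does some mechanism always have equilibria, all of them EF1? The answer is still yes.

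**Theorem 3.** *There is a deterministic polynomial-time mechanism that takes one ranking from each agent, allocates all goods, and has an equilibrium for every additive instance, such that all its equilibria are EF1.*

### What is simpler, and what is borrowed

The proof of the factor 1/2 in [2] follows a weighted potential with a moving level through every turn. It treats the turns of $i$, of $j$ and of the other agents separately. A second induction over turns is needed for PROP1.

Here the other agents are dealt with once, in Lemma 4, which does not involve values. Part (a) then needs only a pigeonhole count, and the same lemma supplies the availability argument for (c).

Comparing two runs is an idea from [1, 2]. The two-for-one count in (a) is the idea behind the earlier proofs of the factor 1/2, and the deviation in (c) is that of [2]. The threshold rule in (b) imitates golden-ratio rules from online packet scheduling [6]. None of the proofs below relies on a cited result.

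## 2. Proof of Theorem 1

We compare the *original run* with a *deviating run*, in which only agent $i$ changes her report. We may describe her deviation turn by turn. Indeed, she can realize any feasible sequence of picks by ranking those goods first, in that order.

Run the two executions side by side. Call a good **missing** if it is currently available in the original run but not in the deviating run. Say that agent $i$ **skips** at a turn if her original pick is available in the deviating run and she takes a different good.

**Lemma 4.** *The turn of an agent other than $i$ can make a good missing only if that agent's original pick at this turn was missing. At all times, the number of missing goods is at most the number of skips so far.*

*Proof.* Let $g$ and $g'$ be the original and deviating picks at some turn. Only $g'$ can become missing. Suppose it does. Then $g'\ne g$, and $g'$ was available in the original run.

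If $g$ was missing, it now stops being missing, so the number of missing goods is unchanged. Otherwise both goods were available in both runs, and the picker chose differently between them. She must therefore be agent $i$, and she skipped. ∎

Write $X=A_i=\{x_1,\dots,x_k\}$ and $Y=A_j^-=\{y_1,\dots,y_\ell\}$, each in the order picked. Recursive balance gives $\ell\le k$. The good $x_r$ is picked in round $r$, and $y_r$ in round $r+1$. Hence, at agent $i$'s $r$-th turn, every good in
$$Z_r=\{x_s:s\ge r\}\cup\{y_s:s\ge r\}$$
is available in the original run.

### Part (a)

Let agent $i$ always take a most valuable available good. At her $r$-th turn, at most $r-1$ goods of $Y$ are gone in the original run. By Lemma 4, at most $r-1$ more are missing.

Let $w_1\ge w_2\ge\cdots$ be the values of the goods in $Y$, padded with zeros. Her $r$-th pick is then worth at least $w_{2r-1}\ge(w_{2r-1}+w_{2r})/2$. Summing over $r\le k$ gives $u\ge v(Y)/2$. ∎

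### Part (b)

At her $r$-th turn, let $b_r$ be the largest value of a good available in the deviating run. She uses the following rule.

> Take $x_r$ if it is available and $v(x_r)\ge b_r/\varphi$. Otherwise take a good of value $b_r$.

Let $d_r$ be the value she takes, and let $t_r$ be the number of her earlier skips. Sort $X\cup Y$ once by nonincreasing value. Let $L_r$ be $Z_r$ without its first $t_r$ goods, or the empty set if $|Z_r|\le t_r$. Then $L_1=X\cup Y$ and $L_{k+1}=\emptyset$.

A good of $Z_r$ worth more than $b_r$ must be missing. By Lemma 4 there are at most $t_r$ such goods. So *every good in $L_r$ is worth at most $b_r$*.

To pass from $L_r$ to $L_{r+1}$, delete $x_r$ from $Z_r$, delete $y_r$ if it exists, and increase $t_r$ by one if she skipped. Each operation adds nothing to $L$ and removes at most one good from it. That good is the deleted good if it lies in $L$, and otherwise the first good of $L$. In particular, the first operation removes value at most $v(x_r)$. Therefore
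$$
v(L_r)-v(L_{r+1})\le
\begin{cases}
v(x_r)+b_r\le(1+\varphi)\,d_r&\text{if she takes }x_r,\\[2pt]
2b_r=2d_r&\text{if }x_r\text{ is missing},\\[2pt]
v(x_r)+2b_r\le(2+1/\varphi)\,d_r&\text{if she skips.}
\end{cases}
$$
Each bound is at most $\varphi^2d_r$. Summing over $r$ gives $v(X)+v(Y)\le\varphi^2\sum_rd_r\le\varphi^2u$. ∎

### Part (c)

Let $H=\{g:v(g)>h\}$, a subset of $X$. Agent $i$ first takes the goods of $H$ in their original order. After that she always takes a most valuable available good.

The first phase is feasible. As long as all missing goods lie in $X$, no other agent's original pick is missing, so by Lemma 4 no other agent makes a good missing. Throughout this phase, then, the only missing goods are goods she has already taken. The $r$-th good of $H$ is some $x_s$ with $s\ge r$, so it is available at her $r$-th turn.

Let $(D_1,\dots,D_n)$ be the outcome, and let $j\neq i$. Agent $j$ gets no good of $H$, so $j$'s first pick is worth at most $h$. Her $(r+1)$-th pick comes after $i$'s $r$-th pick, and is worth no more than it in either phase. Hence $v(D_j)\le v(D_i)+h\le u+h$. Adding these $n-1$ inequalities to $v(D_i)\le u$ proves (c). ∎

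**Remark.** If $i$ precedes $j$ in Round-Robin, the proofs of (a) and (b) work with $Y=A_j$, because $y_r$ is still picked after $x_r$. So a best-responding first agent has $v_1(A_1)\ge v_1(A_j)/\varphi$ for every $j$. This replaces the claim in [1] that she envies nobody.

## 3. Proof of Theorem 2

We use the deadline construction of [2] with two changes. Agent 1 ranks agent 2's goods in reverse order, and those goods have unequal values.

Fix $q\ge1$ and put $k=4q$. There are $k+1$ agents. The goods are $y_1,\dots,y_k$, $x_1,\dots,x_k$, and disjoint sets $F_1,\dots,F_{k-1}$ of $k$ fillers each. Thus there are exactly $k$ full rounds. Agent 2 has these values:

| Goods | $y_1,\dots,y_k$ | $x_{3q+1},\dots,x_k$ | $x_1,\dots,x_{3q}$ | fillers |
|---|---|---|---|---|
| Value of each | 7 | 6 | 4 | 0 |

Every other agent values every good at 1, so all her reports are best responses. The reports begin as follows and are completed arbitrarily.

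- Agent 1 lists $y_1,\dots,y_k,\ x_k,\dots,x_1$.
- Agent 2 lists $x_1,\dots,x_k$.
- Agent $s+2$, for $1\le s<k$, lists $s-1$ goods of $F_s$, then $x_s$, then the rest of $F_s$.

In round $r$, agent 1 takes $y_r$, agent 2 takes $x_r$, and every other agent takes one of her own fillers. Agent 2 receives value $18q$. We show that no report gives her more.

Whatever she reports, $x_s$ is gone by the end of round $s$. For $s<k$ this is because it is among the top $s$ goods of agent $s+2$. For $s=k$ the run has ended.

Suppose she gets $a$ goods of value 7 and $b$ goods of value 6. We may assume she gets a good of positive value. Let $g$ be the last such good, taken in round $T$. Her total value $V$ satisfies
$$V\le4T+3a+2b.$$
Whenever she takes a good of value 7, agent 1 has just taken one too, so $a\le2q$. Also, $g$ was available at agent 1's first $T$ turns, so agent 1 ranks those $T$ picks above $g$.

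*Case 1: $g$ has value 4.* Then $g=x_s$ with $T\le s\le3q$. Agent 1 ranks $2k-s\le2k-T$ goods above $g$. These include agent 1's first $T$ picks and agent 2's $a+b$ goods of value 6 or 7. So $2T+a+b\le8q$, and
$$V\le2(2T+a+b)+a\le18q.$$

*Case 2: $g$ has value 6 or 7.* Agent 1's first $T$ picks then lie among the $5q$ goods of value 6 or 7. So $T+a+b\le5q$.

We also have $2T+a\le8q$. If $g=x_s$, this follows from $T+a\le2k-s\le2k-T$, as before. If $g$ has value 7, it follows from $T+a\le k$ and $T\le k$. Hence
$$V\le2(T+a+b)+(2T+a)\le18q.$$

The profile is therefore an equilibrium. Agent 2 values agent 1's bundle, with any one good removed, at $7(4q-1)$. The ratio $18q/(7(4q-1))$ tends to $9/14$ as $q\to\infty$. ∎

The case $q=1$ gives $18<21$, which is already a counterexample to the claim in [1].

## 4. Proof of Theorem 3

The claim of [1] is true for an agent whose opponents all report the same ranking. Part (ii) below is the *bluff equilibrium* of [4]. The feasibility criterion in the proof is of the kind used in [5] for two agents.

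**Lemma 5.** *In Round-Robin, suppose all agents other than $i$ report the same ranking $\sigma$.*

- **(i)** *Every best response of $i$ gives an allocation that is EF1 from her point of view.*
- **(ii)** *If $\sigma$ is the order in which the goods are picked under truthful reports, then $\sigma$ is a best response.*

*Proof.* The picks before $i$'s first turn do not depend on her report. Delete those goods, which removes at most one good from each other bundle. We may now assume that $i$ picks first, and for (i) we show that she envies nobody. Let $k$ be her number of turns; the case $k=0$ is trivial. For $r<k$, let $P_r$ consist of the first $rn$ goods of $\sigma$, and let $P_k$ consist of all goods.

If a good of $P_r$ is available after round $r<k$, then all $r(n-1)$ picks of the other agents so far lie in $P_r$. Since $|P_r|=rn$, this has two consequences.

1. Agent $i$ gets at most $r$ goods of $P_r$.
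2. If she gets exactly $r$, no other agent takes a good of $P_r$ after round $r$.

Both statements are trivial for $r=k$.

Conversely, she can obtain any $k$-element set $X$ satisfying
$$|X\cap P_r|\le r\quad\text{for all }r\le k,\tag{$*$}$$
by taking its goods in the order $\sigma$. To see this, suppose her first $r<k$ picks succeeded. The set $P_r\setminus X$ has at least $r(n-1)$ goods, so the others pick only from $P_r$ during the first $r$ rounds. Her next target lies outside $P_r$ by $(*)$, so it is available.

(i) Let $X$ be her bundle under a best response, and let $Y$ be another agent's bundle. Fix $\theta>0$ such that $Y$ contains a good worth at least $\theta$ to her. Let $y$ be the last such good in $\sigma$. Take the least $p$ with $y\in P_p$ and $|X\cap P_p|=p$; the index $k$ qualifies.

Replacing any $x\in X\cap P_p$ by $y$ preserves $(*)$. For $r\ge p$ the count is unchanged. For $r<p$, either $y\notin P_r$ or the constraint was slack. Since $X$ is optimal, all $p$ goods of $X\cap P_p$ are worth at least $v_i(y)\ge\theta$.

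All goods of $Y$ worth at least $\theta$ lie in $P_p$, so by statement 2 there are at most $p$ of them. Thus, for every $\theta>0$, $X$ has at least as many goods worth at least $\theta$ as $Y$ has. Integrating over $\theta$ gives $v_i(X)\ge v_i(Y)$.

(ii) If she reports $\sigma$, her $r$-th pick is the first good outside $P_{r-1}$. This was her truthful pick, so it is a most valuable good outside $P_{r-1}$. By $(*)$, the $r$-th good in the order $\sigma$ of any obtainable bundle also lies outside $P_{r-1}$. So no obtainable bundle is better. ∎

We now discourage disagreement with a *modulo game*, a standard device in Nash implementation [7, 8]. Thomson [9] uses a related device for exact envy-freeness. Number the goods $1,\dots,m$.

> **Mechanism.** If $m\le n$, or if at least $n-1$ reports coincide, run Round-Robin. Otherwise add up the numbers of the agents' top-ranked goods, and give all goods to the agent whose number is congruent to this sum modulo $n$.

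*Existence.* Let everyone report the ranking from Lemma 5(ii). After any unilateral deviation, $n-1$ reports still coincide, so Round-Robin is run. By Lemma 5(ii), the profile is an equilibrium.

*Fairness.* If $m\le n$, every bundle has at most one good, so the outcome is EF1. Let $m>n$, and fix an equilibrium and an agent $i$.

If the other reports all coincide, Round-Robin is run whatever she reports, and Lemma 5(i) applies.

Otherwise $n\ge3$. She can choose a top good that makes the sum congruent to $i$. Among the $(m-1)!\ge n$ rankings with that top good, she can choose one that nobody else reports. Then no $n-1$ reports coincide, and she receives all of $M$. Her equilibrium value is therefore $v_i(M)$, so she envies nobody. ∎

Unlike Round-Robin, this mechanism can be very unfair away from equilibrium, even under truthful reports. Theorem 3 concerns only its equilibria.

## References

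1. G. Amanatidis, G. Birmpas, F. Fusco, P. Lazos, S. Leonardi, R. Reiffenhäuser. Allocating indivisible goods to strategic agents: Pure Nash equilibria and fairness. WINE 2021; *Mathematics of Operations Research*, 2024. arXiv:2109.08644.
2. G. Amanatidis, H. Aziz, G. Birmpas, F. Fusco, S. Leonardi, R. Reiffenhäuser. Revisiting the fairness of pure Nash equilibria of Round-Robin. arXiv:2610.23686, 2026.
3. G. Amanatidis, G. Birmpas, P. Lazos, S. Leonardi, R. Reiffenhäuser. Round-Robin beyond additive agents: Existence and fairness of approximate equilibria. *Mathematics of Operations Research* 50(4):2717–2737, 2025. arXiv:2301.13652.
4. H. Aziz, P. Goldberg, T. Walsh. Equilibria in sequential allocation. ADT 2017.
5. S. Bouveret, J. Lang. Manipulating picking sequences. ECAI 2014.
6. A. Kesselman, Z. Lotker, Y. Mansour, B. Patt-Shamir, B. Schieber, M. Sviridenko. Buffer overflow management in QoS switches. *SIAM Journal on Computing* 33, 2004.
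7. E. Maskin. Nash equilibrium and welfare optimality. *Review of Economic Studies* 66, 1999.
8. T. Saijo. Strategy space reduction in Maskin's theorem: Sufficient conditions for Nash implementation. *Econometrica* 56(3):693–700, 1988.
9. W. Thomson. Divide-and-permute. *Games and Economic Behavior* 52:186–200, 2005.
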